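# Strong unique continuation for fractional elliptic operators with critical potentials and lower-order terms of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong unique continuation for every non-integer power $L^\gamma$ of a divergence-form elliptic operator. We allow Hardy potentials of arbitrary size, potentials in $L^{n/2\gamma}$, and rough lower-order terms of every order $j<2\gamma$. When only $u$ and $\nabla u$ occur, Lipschitz coefficients suffice for all $\gamma$. We also prove unique continuation from sets of positive measure with all lower-order coefficients in the scale-invariant Lebesgue spaces. The main new tool is a Carleman estimate for the extension problem that loses no power of the large parameter at the boundary.

## 1. Introduction

Let $n\ge1$ and $\gamma\in(0,\infty)\setminus\mathbb N$. Let $L=-\operatorname{div}(a\nabla)$ on $L^2(\mathbb R^n)$, where $a$ is real, symmetric, bounded, uniformly elliptic and locally Lipschitz. Functions may be complex valued. We call $u$ *flat* at $x_0$ if $\|u\|_{L^2(B_r(x_0))}=O(r^\infty)$, meaning $O(r^k)$ for every $k$. The strong unique continuation property (SUCP) says that flat solutions vanish identically.

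### Known results

García-Ferrero and Rüland [GR], building on [FF, Rü, Ya, Yu], proved the SUCP at $0$ for
$$|L^\gamma u|\le\sum_{j\le\lfloor\gamma\rfloor}q_j|\nabla^ju|,\qquad q_j\le C|x|^{j-2\gamma}.$$
They require $\gamma>1/4$ and $a\in C^{2\lfloor\gamma\rfloor,1}$. The top coefficient must have a small constant if $\gamma-\lfloor\gamma\rfloor=1/2$, and must be subcritical if $\gamma-\lfloor\gamma\rfloor<1/2$. They remark that subcritical terms of order below $\frac32\lfloor\gamma\rfloor$ could be added. The corresponding results for integer powers $\Delta^l$ stop at order $3l/2$ [CK, LNW].

For $(-\Delta)^\gamma u=Vu$ with $V\in L^{n/2\gamma}_{\rm loc}$ and $n\ge3$, Seo [Se] proved weak unique continuation. Prasad [P] recently proved the SUCP for this equation when $0<\gamma<1$. His theorem does not cover Hardy potentials, derivative terms or variable coefficients.

Unique continuation from sets of positive measure was proved for differentiable potentials in [FF], for bounded potentials and $1/4\le\gamma<1$ in [GRSU], and for bounded potentials and higher orders in [GR].

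### New results

Fix an open set $\Omega\subset\mathbb R^n$ and **any integer $0\le J<2\gamma$**. Put $J_*=\max(J,1)$ and assume $a\in C^{J_*-1,1}_{\rm loc}(\Omega)$. This is no extra assumption when $J\le1$.

For $u\in L^2(\mathbb R^n)$ and $f\in L^p_{\rm loc}(\Omega)$, we say that $L^\gamma u=f$ in $\Omega$ if $\int uL^\gamma\varphi=\int f\varphi$ for all $\varphi\in\bigcap_k\operatorname{Dom}(L^k)$ with compact support in $\Omega$. Section 3 shows that then $u\in W^{J,p}_{\rm loc}(\Omega)$.

**Theorem 1.** Let $1\le p\le2$ and $x_0\in\Omega$. Suppose $u\in L^2(\mathbb R^n)$, $L^\gamma u=f\in L^p_{\rm loc}(\Omega)$, and
$$|f|\le\sum_{j=0}^JW_j|\nabla^ju|+\mathcal C[u]\quad\text{a.e. in }\Omega,\tag{1.1}$$
where $W_j\in L^{p_j}_{\rm loc}(\Omega)$, $p_j>n/(2\gamma-j)$ and $p_j\ge p$. Assume one of the following, with $\Lambda\ge0$ arbitrary:

* **(a)** $\mathcal C[u]=0$.
* **(b)** $p=2$ and $\mathcal C[u]=\Lambda\sum_{j\le J,\ j<\gamma}|x-x_0|^{j-2\gamma}|\nabla^ju|$.
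* **(c)** $2\gamma<n$, $p=\frac{2n}{n+2\gamma}$ and $\mathcal C[u]=(\Lambda|x-x_0|^{-2\gamma}+V)|u|$ with $V\in L^{n/2\gamma}_{\rm loc}(\Omega)$.

If $u$ is flat at $x_0$, then $u=0$ in $\mathbb R^n$.

**Theorem 2.** Suppose $u\in L^2(\mathbb R^n)$ and $L^\gamma u=f\in L^p_{\rm loc}(\Omega)$ for some $p>1$. Suppose (1.1) holds with $\mathcal C=0$ and $W_j\in L^{p_j}_{\rm loc}(\Omega)$, where $p_j\ge n/(2\gamma-j)$ and $p_j>1$. If $u$ vanishes on a subset of $\Omega$ of positive measure, then $u=0$ in $\mathbb R^n$.

**Proposition 3.** For every $\varepsilon>0$ there is a nonzero $u\in H^\infty(\mathbb R^n)$, flat at $0$, with $|(-\Delta)^\gamma u|\le|x|^{-2\gamma-\varepsilon}|u|$ near $0$.

These results improve on the known ones as follows.

* Case (b) contains Theorems 1–3 of [GR]. It removes the restriction $\gamma>1/4$ and the smallness and subcriticality conditions, and it lowers the regularity of $a$ when $\gamma>1$.
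* Case (c) contains the theorem of [P], since $Vu\in L^p_{\rm loc}$ for $u\in H^\gamma$. It extends that theorem to Lipschitz coefficients and all non-integer $\gamma<n/2$, and adds a Hardy potential.
* All three cases allow derivatives of every order below $2\gamma$. For example, $(-\Delta)^s+\mathbf b\cdot\nabla+q$ with bounded $\mathbf b$ and $q$ has the SUCP for all $s\in(\frac12,1)$.
* Theorem 2 reaches the scale-invariant exponent for every coefficient.

By Proposition 3, the exponents $2\gamma$ and $n/2\gamma$ for the potential in Theorem 1 are optimal. For $n\ge3$, Lipschitz continuity cannot be replaced by Hölder continuity. Indeed, Filonov [Fi] constructed a compactly supported eigenfunction $Lu=\lambda u$ with $a\in\bigcap_{\beta<1}C^\beta$, and then $L^\gamma u=\lambda^\gamma u$. We do not claim that the condition $j<\gamma$ in (b) is optimal.

### Method

We use the extension of [CS, ST, Ya, GR] and a blow-up argument as in [FF, Rü]. We first improve flatness to exponential vanishing and then use stronger weights, a scheme familiar from [H, Re]. The first step rests on the Riesz potential estimates of Jerison, Kenig and Stein [JK], which are also used in [Se, P]. The second uses weights that increase away from the boundary, as in [LR]. The use of weights depending on the normal variable was suggested in [GR].

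## 2. Preliminaries

We prove Theorems 1 and 2 together, setting $V=0$ or $\Lambda=0$ when these are absent. For Theorem 2, decrease $p$ so that $1<p<\min(2,p_0,\dots,p_J)$. Then choose $x_0$ to be a density point of $\{u=0\}$ and a Lebesgue point of $|W_j|^{p_j}$ for each finite $p_j$.

After an affine change of variables, $x_0=0$, $a(0)=I$ and $\overline{B_4}\subset\Omega$. In both theorems there is $\varepsilon>0$, which we may decrease, such that
$$r^{2\gamma-j-n/p_j}\|W_j\|_{L^{p_j}(B_r)}\lesssim r^\varepsilon\qquad(r\le1).\tag{2.1}$$
We replace $f$ by $f1_{B_1}$ and use the equation only in $B_1$. Implicit constants may depend on the fixed data. Unless stated otherwise, they do not depend on points, radii, or the parameters $\tau,\lambda$ below.

For a ball $B$, let $\langle v\rangle_{q,B}$ be the $L^q$ mean of $|v|$ over $B$. Let $\|v\|_{*,B}$ be the $C^{J_*,1/2}$ norm of $v$ after $B$ is rescaled to radius one.

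### Heat kernels

Let $h_t$ and $h_t^0$ be the heat kernels of $L$ and $-\Delta$. Aronson's Gaussian upper bound [A] and interior Schauder estimates give
$$\|h_t(\cdot,x')\|_{*,B_{\sqrt t/2}(x)}\lesssim t^{-n/2}e^{-c|x-x'|^2/t}\qquad(x\in B_3,\ t\le1).\tag{2.2}$$
Moreover, for $x,x'\in B_1$, $t\le1$ and $i=0,1$,
$$|\nabla_x^i(h_t-h_t^0)(x,x')|\lesssim(|x'|+\sqrt t)^{1/3}t^{-(n+i)/2}e^{-c|x-x'|^2/t}.\tag{2.3}$$
To see this, take $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then
$$(\partial_t-\Delta)(\eta h_t)=\operatorname{div}\big((a-I)\nabla(\eta h_t)\big)+O(1).$$
Since $|a(z)-I|\lesssim|x'|+|z-x'|$, Duhamel's formula and (2.2) give $|\eta h_t-h_t^0|\lesssim(|x'|+\sqrt t)t^{-n/2}$. Now apply $\|v\|_{C^1}\lesssim\|v\|_\infty^{1/3}\|v\|_{C^{1,1/2}}^{2/3}$ at scale $\sqrt t$.

### The degenerate operator

Put
$$m=\lfloor\gamma\rfloor,\qquad d=2(m+1-\gamma)\in(0,2),\qquad D=n+d.$$
On the half-space of points $X=(x,y)$ with $y\ge0$, let
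$$d\mu=y^{d-1}dx\,dy,\qquad A=\operatorname{diag}(a,1),\qquad P=-\operatorname{div}_\mu(A\nabla)=L-\partial_y^2-\tfrac{d-1}y\partial_y .$$
Let $P_0$ be this operator for $a=I$. We identify $x$ with $(x,0)$. Half-balls are written $\mathcal B_r(x)$, and means over them are taken with respect to $\mu$. Equations are understood weakly with the natural boundary condition, so test functions need not vanish on $y=0$.

We use the boundary Schauder estimate of [TTV, Theorem 1.1]. It states that if $A\in C^{k,1/2}$, $\Psi\in H^1(\mu)$ and $P\Psi\in C^{k-1,1/2}$ (bounded, if $k=0$), then $\Psi$ is locally $C^{k+1,1/2}$ up to $y=0$. The norm is bounded by that of $P\Psi$ and the $L^2(\mu)$ norm of $\Psi$. The usual interpolation and iteration replace $L^2$ by $L^1$. Hence, for fixed $\kappa>1$,
$$\|\Psi\|_{*,\mathcal B_r(x)}\lesssim\langle\Psi\rangle_{1,\mathcal B_{\kappa r}(x)}+\sum_{i<J_*}r^{2+i}\|\nabla^iP\Psi\|_{L^\infty(\mathcal B_{\kappa r}(x))}.\tag{2.4}$$

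Define $\|\Psi\|_s^2=\int|\Psi|^2|X|^{-2s-D}d\mu$ and $[\Psi]_s=\|\Psi\|_s+\|\nabla\Psi\|_{s-1}$.

**Lemma 2.1.** Let $s\ge2$ and $\operatorname{dist}(s,\mathbb Z)\ge1/4$. If $[\Psi]_s<\infty$ and $P_0\Psi=F+\operatorname{div}_\mu\mathbf G$ away from $0$, then
$$[\Psi]_s\le Cs\,(\|F\|_{s-2}+\|\mathbf G\|_{s-1}),$$
with $C$ independent of $s$.

*Proof.* Let $Y$ be a homogeneous polynomial of degree $k$, even in $y$. The spherical part of $P_0$ maps its restriction to the hemisphere to that of $k(k+D-2)Y+P_0Y$. These restrictions span a dense subspace. So the spherical part has an orthonormal eigenbasis with eigenvalues $k(k+D-2)$, $k\in\mathbb N_0$.

Expand in this basis and take the Mellin transform on $\operatorname{Re}w=s$. Then $|X|^2P_0$ becomes multiplication by $(k-w)(k+w+D-2)$, whose modulus is at least $cs^{-1}(k+|w|)^2$. By Plancherel, $[\Psi]_s$ is comparable to the $L^2$ norm of the transform of $\Psi$ with weight $k+|w|$. The transform of $|X|^2(F+\operatorname{div}_\mu\mathbf G)$, with weight $(k+|w|)^{-1}$, has norm at most $C(\|F\|_{s-2}+\|\mathbf G\|_{s-1})$. ∎

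## 3. The extension

For $0\le k\le m$ put
$$G_t(y)=\frac{m!}{\Gamma(\gamma)}t^{-d/2}e^{-y^2/4t},\qquad I_k[\Psi]=\int_0^\infty\frac{t^{m-k}}{(m-k)!}\Psi\,dt,\qquad U_k=I_k[G_tL^\gamma e^{-tL}u].$$
The quantities $I_{m+1}$, $U_{m+1}$, and their analogues below are zero. Note that $I_k[-\partial_t\Psi]=I_{k+1}[\Psi]$ if $t^{m-k}\Psi$ vanishes at $t=0$ and $t=\infty$. Also, $\partial_t+P$ annihilates $G_tL^\gamma e^{-tL}u$. The spectral theorem and $\ker L=0$ therefore give
$$PU_k=U_{k+1},\quad yU_1=-2m\,\partial_yU_0\quad(y>0),\qquad U_0(\cdot,y)\to u\ \text{ in }L^2\text{ as }y\to0.\tag{3.1}$$

The $U_k$ may have infinite energy, so we remove their singular parts. Let $\rho(X)$ be one of the following:
$$\text{a constant in }(0,10^{-2}],\qquad |X|/\tau,\qquad |X|^{1+\alpha}/\lambda,$$
where $\tau,\lambda\ge200$ and $0<\alpha\le1$. Thus $\rho\le10^{-2}$ and $|\nabla\rho|\le10^{-2}$ in $\mathcal B_1$. Fix $\chi_0\in C_c^\infty([0,1))$ equal to $1$ near $0$, and set
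$$\chi=\chi_0\Big(\frac{|X-x'|^2+t}{\rho(x')^2}\Big),\qquad H=G_t(y)h_t(x,x'),$$
$$N_k=\int I_k[\chi H]f(x')\,dx',\qquad F_k=-\int I_k\big[[\partial_t+P,\chi]H\big]f(x')\,dx',\qquad R_k=U_k-N_k.$$
Write $\mathcal Nf=N_0(\cdot,0)$ and $\Phi(x,r)=r^{2\gamma}\langle f\rangle_{p,B_r(x)}$.

**Lemma 3.1.**

(i) In $\mathcal B_{1/2}\cap\{\rho>0\}$ we have $R_k\in H^1_{\rm loc}(\mu)$ up to $y=0$, and
$$PR_k=R_{k+1}+F_k,\qquad u=R_0(\cdot,0)+\mathcal Nf.$$

(ii) $N_k$ and $F_k$ vanish for $y>\frac32\rho(x)$. If $|x|\le1/4$ and $\rho=\rho(x)>0$, then
$$\rho^{2k}\langle N_k\rangle_{1,\mathcal B_{2\rho}(x)}+\sum_{i<J_*}\rho^{2k+2+i}\|\nabla^iF_k\|_{L^\infty(\mathcal B_{2\rho}(x))}\lesssim\Phi(x,4\rho).\tag{3.2}$$

(iii) Let $j\le J$ and $0\le\frac1p-\frac1q\le\frac{2\gamma-j}n$, with $1<p<q<\infty$ if equality holds on the right. For $x$ and $\rho$ as in (ii),
$$\rho^j\langle\nabla^j\mathcal Nf\rangle_{q,B_\rho(x)}\lesssim\Phi(x,4\rho).\tag{3.3}$$

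*Proof.* (ii) Only points with $|X-x'|<\rho(x')$ contribute. This gives the support statement, and it shows that $x'\in B_{4\rho}(x)$ and $\rho(x')\approx\rho$. Since $\int H\,d\mu\lesssim1$, the kernel of $N_k$ has $L^1(\mu)$ norm $\lesssim\rho^{2(m-k)+2}$. Where $\chi$ is not locally constant, $|X-x'|^2+t\approx\rho^2$, so (2.2) gives $|\nabla^iH|\lesssim\rho^{-D-i}$ for $i\le J_*$. Hence the $i$-th derivatives of the kernel of $F_k$ are $O(\rho^{2\gamma-n-2k-2-i})$ for $i<J_*$. This proves (3.2).

(iii) The kernel of $\nabla^j\mathcal N$ is bounded by
$$C\int_0^{\rho(x')^2}t^{\gamma-1-(n+j)/2}e^{-c|x-x'|^2/t}dt.$$
Apply Young's inequality, or the Hardy–Littlewood–Sobolev inequality in the case of equality.

(i) We first show that $v_t=L^\gamma e^{-tL}u-e^{-tL}f$ is $O(t^\infty)$ in $H^1_{\rm loc}(B_1)$ as $t\to0$. In the formula
$$e^{-tL}=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-s^2/4t}\cos(s\sqrt L)\,ds,$$
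insert a smooth cutoff to a small fixed neighbourhood of $s=0$. This gives $e^{-tL}=\psi_1(\sqrt L)+\psi_2(\sqrt L)$, where all Schwartz seminorms of $\psi_2$ are $O(t^\infty)$. Let $\varphi\in L^2$ be supported in a fixed compact subset of $B_1$. By finite propagation speed, $\psi_1(\sqrt L)\varphi$ is an admissible test function. Therefore
$$\int v_t\varphi=\int uL^\gamma\psi_2(\sqrt L)\varphi-\int f\psi_2(\sqrt L)\varphi=O(t^\infty)\|\varphi\|_{L^2}.$$
Here we used that $(1+L)^{-n}:L^2\to L^\infty$, by the Gaussian bound. The same argument applies to $Lv_t$, and Caccioppoli's inequality proves the claim.

Now $R_k=I_k[\mathcal R]$, where
$$\mathcal R=G_tv_t+\int(1-\chi)Hf\,dx',\qquad(\partial_t+P)\mathcal R=-\int[\partial_t+P,\chi]H\,f\,dx'.$$
Where $\chi\ne1$ we have $|X-x'|^2+t\gtrsim\rho(X)^2$. So $\mathcal R=O(t^\infty)$ in $H^1_{\rm loc}(\mu)$ on $\{\rho>0\}$ as $t\to0$. For $t\ge1$ we have $\mathcal R=G_tL^\gamma e^{-tL}u$, and the integral over $t\ge1$ converges in $H^1_{\rm loc}(\mu)$ by the spectral theorem. Integration by parts in $t$ gives the system. The trace identity follows from $u=\Gamma(\gamma)^{-1}\int_0^\infty t^{\gamma-1}L^\gamma e^{-tL}u\,dt$. ∎

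With $\rho=\rho(x)$ and $B=B_\rho(x)$, define
$$Q(x)=\Phi(x,4\rho)+\sum_k\rho^{2k}\langle R_k\rangle_{1,\mathcal B_{2\rho}(x)}.$$
Apply (2.4) successively to $R_m,\dots,R_0$. For $j,q$ as in (iii) we obtain
$$\sum_k\rho^{2k}\|R_k\|_{*,\mathcal B_\rho(x)}+\rho^j\langle\nabla^ju\rangle_{q,B}\lesssim Q(x).\tag{3.4}$$
Hölder's inequality then gives
$$\begin{aligned}\rho^{2\gamma}\langle W_j\nabla^ju\rangle_{p,B}&\lesssim\rho^{2\gamma-j-n/p_j}\|W_j\|_{L^{p_j}(B)}\,Q(x),\\ \rho^{2\gamma}\langle Vu\rangle_{p,B}&\lesssim\|V\|_{L^{n/2\gamma}(B)}\,Q(x).\end{aligned}\tag{3.5}$$

We measure vanishing at the origin by a quantity that does not depend on $\rho$:
$$\mathcal M(r)=\Phi(0,r)+\sum_kr^{2k}\langle U_k\rangle_{1,\mathcal B_r}.$$
For the two nonconstant choices of $\rho$, and $0<s,|X|\le1/20$,
$$s^{2k}\langle N_k\rangle_{1,\mathcal B_s}\lesssim\Phi(0,2s),\qquad(|R_k|+|\nabla R_k|+|F_k|)(X)\lesssim\rho(X)^{-C}\mathcal M(4|X|).\tag{3.6}$$
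The first bound follows from the kernel bound in (ii). The second follows from the first, (3.2) and (3.4), together with interior estimates at scale $\rho(X)$ when $y\gtrsim\rho(X)$.

**Lemma 3.2.** $\mathcal M(r)=O(r^\infty)$.

*Proof.* We first show that
$$\Phi(0,r)\le o(1)\mathcal M(4r)+O(r^\infty)\qquad(r\to0).\tag{3.7}$$
For $\rho\equiv r$ we have $Q(0)\lesssim\mathcal M(4r)$, so (3.5) handles $W_j$ and $V$.

Hardy terms occur only when $u$ is flat. Take a fixed constant $\rho$ and use the Hölder bound in (2.2) in the proof of (iii). This shows that, near $0$, $\nabla^ju$ has $L^p$ modulus of continuity $O(h^\delta)$ for some $\delta>0$. Mollifying at scale $h\le r$ gives
$$\|\nabla^ju\|_{L^p(B_r)}\lesssim h^\delta+h^{-j}\|u\|_{L^p(B_{2r})}.$$
Taking $h$ to be a high power of $r$, we see that the left side is $O(r^\infty)$. By dyadic summation, so are the Hardy terms. This proves (3.7).

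Suppose the lemma fails. Then $16^{i\kappa}\mathcal M(16^{-i})$ is unbounded for some $\kappa$. Its successive record values give radii $r_i\to0$ with
$$\mathcal M(r_i)\ge r_i^\kappa,\qquad\mathcal M(16r_i)\le16^\kappa\mathcal M(r_i).$$
By (3.7), $\Phi(0,4r_i)=o(\mathcal M(r_i))$.

Use the splitting with $\rho\equiv r_i$. By (3.4), a subsequence of $r_i^{2k}R_k(r_i\,\cdot)/\mathcal M(r_i)$ converges in $C^1(\overline{\mathcal B_1})$ to a limit $\bar R_k$. The corresponding rescalings of $N_k$, $F_k$ and $\mathcal Nf$ tend to zero by (3.2) and (3.3). Thus
$$P_0\bar R_k=\bar R_{k+1},\qquad y\bar R_1=-2m\,\partial_y\bar R_0,\qquad\sum_k\langle\bar R_k\rangle_{1,\mathcal B_1}=1.$$
Also $u(r_i\,\cdot)/\mathcal M(r_i)\to0$ in measure on $B_1$, by flatness in Theorem 1 and by density in Theorem 2. Hence $\bar R_0(\cdot,0)=0$.

By the Schauder theorem, the $\bar R_k$ are smooth up to $y=0$. The equations above give
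$$\Big(\Delta_x+\partial_y^2+\frac{1-2\gamma}y\partial_y\Big)\bar R_0=0.$$
The Taylor coefficients $c_l(x)$ of $\bar R_0$ in $y$ therefore satisfy
$$l(l-2\gamma)c_l=-\Delta c_{l-2},\qquad c_{-1}=c_0=0.$$
Since $\gamma\notin\mathbb N$, the factor $l-2\gamma$ can vanish only for odd $l$. In that case $d=1$, the even reflection of $\bar R_0$ is polyharmonic and hence smooth, and the odd coefficients vanish anyway. So all $c_l$ vanish, and every $\bar R_k=P_0^k\bar R_0$ vanishes to infinite order at $0$.

Apply Lemma 2.1 to radial cutoffs of $\bar R_m$ and let $s\to\infty$. This gives $\bar R_m=0$. In the same way $\bar R_{m-1}=\dots=\bar R_0=0$, a contradiction. ∎

## 4. Taylor remainders of Riesz potentials

Let $\tau\in\mathbb N+\frac12$ be large. Let $\mathcal T_s$ denote the sum of the Taylor terms of degree less than $s$ at the origin, in the variable $x$ or $X$. Put $|v|_{q,s}=\||x|^{-s}v\|_{L^q(dx/|x|^n)}$. For $0<\operatorname{Re}z\le\max(\gamma,n/2)$ define
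$$S_zg(x)=\frac1{\Gamma(z)}\int\!\!\int_0^\infty t^{z-1}(1-\mathcal T_\tau)h_t^0(x,x')\,dt\;g(x')\,dx'.$$
For $\operatorname{Re}z<n/2$, the kernel is the Taylor remainder of the Riesz kernel
$$c(z)|x-x'|^{2z-n},\qquad c(z)=\frac{\Gamma(n/2-z)}{4^z\pi^{n/2}\Gamma(z)}.$$
The next lemma is proved by the method of [JK].

**Lemma 4.1.** For integers $0\le j<\gamma$,
$$|\nabla^jS_\gamma g|_{2,\tau-j}\lesssim\tau^{j-\gamma}|g|_{2,\tau-2\gamma}.\tag{4.1}$$
If $2\gamma<n$ and $p=2n/(n+2\gamma)$, then as $\tau\to\infty$,
$$|S_\gamma g|_{p',\tau}\lesssim|g|_{p,\tau-2\gamma},\qquad|S_\gamma g|_{p,\tau}\le o(1)|g|_{p,\tau-2\gamma}.\tag{4.2}$$

*Proof.* Let $Y_\ell$ be a spherical harmonic of degree $\ell$. For $2\operatorname{Re}z-n<\operatorname{Re}w<0$, the Riesz potential maps $|x|^{w-2z}Y_\ell$ to $\sigma_{\ell,z}(w)|x|^wY_\ell$, where
$$\sigma_{\ell,z}(w)=4^{-z}\,\frac{\Gamma(\frac{\ell-w}2)\,\Gamma(\frac{n+\ell+w}2-z)}{\Gamma(\frac{\ell-w}2+z)\,\Gamma(\frac{n+\ell+w}2)}.$$
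This is the classical formula obtained by Fourier transforming homogeneous distributions. Subtracting the Taylor terms continues the Mellin transform of the kernel to $|\operatorname{Re}w-\tau|<1/2$. By analytic continuation in $z$, the operator $T_z=|x|^{-\tau}S_z|x|^{\tau-2z}$ on $L^2(dx/|x|^n)$ has multiplier $\sigma_{\ell,z}(w)$, $\operatorname{Re}w=\tau$. This multiplier also defines $T_z$ for $\operatorname{Re}z=0$.

Since $\operatorname{Re}\frac{\ell-w}2\in\frac14+\frac12\mathbb Z$, the Stirling and reflection formulas give
$$|\sigma_{\ell,z}(w)|\lesssim e^{C|z|}|\ell-w|^{-\operatorname{Re}z}(\ell+|w|)^{-\operatorname{Re}z}.$$
We have $|\ell-w|\ge1/2$, and $|x|^j\nabla^j$ costs a factor $(\ell+|w|)^j$. This proves (4.1). It also gives $\|T_z\|_{2\to2}\lesssim e^{C|z|}$ throughout the strip.

For (4.2), fix $\gamma_1$ with $\max(\gamma,\frac{n-1}2)<\gamma_1<\frac n2$. Let $\operatorname{Re}z=\gamma_1$ and $\kappa=n-2\gamma_1\in(0,1)$. We suppress factors $e^{C|z|}$. Put $r=|x|/|x'|=e^t$, and let $\vartheta$ be the angle between $x$ and $x'$. With respect to $dx'/|x'|^n$, the kernel of $T_z$ is $c(z)\mathcal K$, where
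$$\mathcal K=r^{-\tau}\Big(E(r)-\sum_{k<\tau}c_kr^k\Big),\qquad E(r)=\big[(1-re^{i\vartheta})(1-re^{-i\vartheta})\big]^{z-n/2},$$
and $c_k$ are the Taylor coefficients of $E$.

Deform Cauchy's integral for $c_k$ onto the cuts $\{se^{\pm i\vartheta}:s\ge1\}$. The jumps of $E$ there are $O((s-1)^{-\kappa})$. Summing a geometric series for the second bound, we get
$$|c_k|\lesssim(k+1)^{\kappa-1},\qquad\Big|\sum_{k=k_1}^{k_2}c_k\Big|\lesssim\int_1^\infty\frac{(s-1)^{-\kappa}}{|s-e^{i\vartheta}|}\,ds\lesssim\vartheta^{-\kappa}.$$
The cases $\vartheta=0,\pi$ follow by continuity.

For $t<0$ we have $\mathcal K=\sum_{k>\tau}c_ke^{-|k-\tau||t|}$. For $t>0$ we have $\mathcal K=e^{-\tau t}E(e^t)-\sum_{k<\tau}c_ke^{-|k-\tau|t}$. Abel summation bounds both sums by $Ce^{-|t|/2}\vartheta^{-\kappa}$. By rearrangement, they are also bounded by $Ce^{-|t|/2}\sum_{i\ge0}(i+1)^{\kappa-1}e^{-i|t|}$. Hence
$$|\mathcal K|\lesssim e^{-|t|/2}\big(\min(|t|,1)+\vartheta\big)^{-\kappa}.$$
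This majorant lies in weak $L^{n/\kappa}$ on $\mathbb R\times S^{n-1}$. So $\|T_z\|_{q\to q'}\lesssim1$ for $1/q=1/2+\gamma_1/n$. Furthermore,
$$\sup_\vartheta\int|\mathcal K|\,dt\lesssim\tau^{\kappa-1}+\sum_k\frac{(k+1)^{\kappa-1}}{|k-\tau|}\longrightarrow0,$$
so $\|T_z\|_{q\to q}=o(1)$. Stein's interpolation theorem between $\operatorname{Re}z=0$ and $\operatorname{Re}z=\gamma_1$ gives both parts of (4.2). ∎

## 5. Exponential vanishing

**Proposition 5.1.** There is $\alpha\in(0,1)$ such that $\mathcal M(s)\le\exp(-s^{-2\alpha})$ for all small $s$.

*Proof.* Let $\tau\in\mathbb N+\frac12$ be large. Take $\rho=|X|/\tau$ and $r=\tau^{-M}$, with $M\ge2$ to be chosen. Below, $C$ and $\varepsilon$ are independent of both $\tau$ and $M$. Put
$$g=f1_{B_r},\qquad\mathcal F=|g|_{p,\tau-2\gamma},\qquad\mathcal E=r^{-2\tau},\qquad\mathcal G=\mathcal F+\mathcal E.$$
Lemma 3.2 gives $\mathcal F<\infty$. Write $F_k[g]$ for $F_k$ formed with $g$ in place of $f$. A superscript $0$ on $H$, $F_k$ or $\mathcal N$ means that $a$ is replaced by $I$. Note that $|X|^\tau\approx|x|^\tau$ on $\mathcal B_{4\rho(x)}(x)$.

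*Step 1: bounds for $R_k$.* By (3.2), on each dyadic shell $|X|^{2k+2-\tau}|F_k[g]|$ is at most $\tau^C$ times the part of the norm $\mathcal F$ coming from the neighbouring shells. The same holds for $F_k^0[g]$. By (2.3) and the Lipschitz continuity of $a$, the difference of the two gains a factor $|X|^{1/3}$. Since $p\le2$, summing squares gives
$$\|F_k[g]\|_{\tau-2k-2}+\|F_k^0[g]\|_{\tau-2k-2}+\|(F_k-F_k^0)[g]\|_{\tau+\frac14-2k-2}\le\tau^C\mathcal F.\tag{5.1}$$

Let $\zeta$ be a radial cutoff supported in $\mathcal B_r$ and equal to $1$ on $\mathcal B_{r/2}$. Then $\Psi_k=\zeta R_k$ satisfies
$$P_0\Psi_k=\Psi_{k+1}+F_k[g]+E_k+\operatorname{div}_\mu\big((A-I)\nabla\Psi_k\big),\tag{5.2}$$
where $E_k=\zeta F_k-F_k[g]+[P,\zeta]R_k$. This error is supported in $r/2\le|X|\le2r$, and it is bounded by $(\tau/r)^C$ by (3.2) and (3.6). Thus $\|E_k\|_s\le\mathcal E$ for $0\le s\le\tau$.

All norms $[\Psi_k]_s$ are finite, by (3.6) and Lemma 3.2. Apply Lemma 2.1 for $k=m,\dots,0$. The last term of (5.2) is absorbed because $\tau|A-I|\lesssim\tau r\to0$. We obtain
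$$[\Psi_k]_{\tau-2k}\le\tau^C\mathcal G.\tag{5.3}$$

*Step 2: comparison with constant coefficients.* Define
$$R_k^0=\int I_k\big[(1-\chi)H^0-\mathcal T_{\tau-2k}H^0\big]g(x')\,dx'.$$
On smooth functions even in $y$ we have $P_0\mathcal T_s=\mathcal T_{s-2}P_0$. Integration by parts in $t$ therefore gives
$$P_0R_k^0=R_{k+1}^0+F_k^0[g],\qquad R_0^0(\cdot,0)=S_\gamma g-\mathcal N^0g.$$
The kernel of $R_k^0$ is smooth in $X$ and homogeneous in $(X,x')$. For fixed $\tau$ and $|x'|=1$, it is $O(|X|^{\tau-2k+1/2})$ at zero and $O(|X|^{\tau-2k-1/2})$ at infinity, with the corresponding gradient bounds. Since $g$ has compact support and vanishes to infinite order, $[R_k^0]_{s-2k}<\infty$ for $|s-\tau|<1/2$.

Apply Lemma 2.1 first to $R_k^0$ and then to $Z_k=\Psi_k-R_k^0$. Using (5.1)–(5.3) and $|A-I|\lesssim|X|$, we get
$$[R_k^0]_{\tau-2k}+[Z_k]_{\tau+\frac14-2k}\le\tau^C\mathcal G.$$
Let $0<|x|\le r/4$. The Schauder bound in (3.4) applies equally to $R_k^0$. Hence
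$$Q(x)+\|Z_0\|_{*,\mathcal B_\rho(x)}\le\tau^C|x|^\tau\mathcal G,\qquad\langle Z_0\rangle_{2,\mathcal B_\rho(x)}\le\tau^C|x|^{\tau+1/4}\mathcal G.\tag{5.4}$$
Interpolating between the two bounds for $Z_0$, and decreasing $\varepsilon$ if necessary, gives
$$|\nabla^jZ_0(x,0)|\le\tau^C|x|^{\tau-j+\varepsilon}\mathcal G\qquad(j\le J).\tag{5.5}$$

*Step 3: absorption.* Cover each dyadic annulus by at most $\tau^C$ balls $B_{\rho(x)}(x)$. Then (2.1), (3.5) and (5.4) give
$$|1_{B_{r/4}}W_j\nabla^ju|_{p,\tau-2\gamma}\le\tau^Cr^\varepsilon\mathcal G.$$
For the critical terms, use the decomposition
$$u=S_\gamma g+\mathcal Ng-\mathcal N^0g+Z_0(\cdot,0)\quad\text{in }B_{r/4}.$$
Summing (3.3) over a cover with bounded overlap gives $|\nabla^j\mathcal Ng|_{p,\tau-j}\lesssim\tau^{j-2\gamma}\mathcal F$. In case (c) it also gives $|\mathcal Ng|_{p',\tau}\lesssim\mathcal F$. The same bounds hold for $\mathcal N^0$. In case (c), Hölder's inequality gives
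$$|1_{B_r}Vv|_{p,\tau-2\gamma}\le\|V\|_{L^{n/2\gamma}(B_r)}|v|_{p',\tau}.$$
Together with Lemma 4.1 and (5.5), these estimates yield
$$|1_{B_{r/4}}\mathcal C[u]|_{p,\tau-2\gamma}\le o(1)\mathcal F+\tau^Cr^\varepsilon\mathcal G\qquad(\tau\to\infty).$$
The annulus $B_r\setminus B_{r/4}$ contributes at most $\mathcal E$ to $\mathcal F$. Thus (1.1) gives
$$\mathcal F\le\big(o(1)+\tau^{C-M\varepsilon}\big)(\mathcal F+\mathcal E)+\mathcal E.$$
Fix $M>C/\varepsilon$. Then $\mathcal F\le3\mathcal E$ for all large $\tau$.

Now (5.3) and the first bound in (3.6) give $\mathcal M(s)\le\tau^C(2s)^\tau r^{-2\tau}$ for $s\le r/4$. In particular $\mathcal M(s)\le e^{-\tau}$ if $8s\le\tau^{-2M}$. Given a small $s$, choose the largest such $\tau$. The proposition follows with $\alpha=1/(5M)$. ∎

## 6. A Carleman estimate without loss

Fix $\alpha\in(0,1)$ and put
$$\phi_0=\frac\lambda\alpha|X|^{-\alpha},\qquad\omega=|\nabla\phi_0|=\lambda|X|^{-1-\alpha}.$$
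In this section and the next, $\|\cdot\|$ is the $L^2(\mu)$ norm.

**Proposition 6.1.** There are $\theta_0>0$ and $r_0\in(0,10^{-2})$ with the following property. Let $0\le\theta'<\theta\le\theta_0$ and $\sigma\in\mathbb R$. For all large $\lambda$,
$$\|\omega^{\sigma+2}e^{\phi_0+\theta'\omega y}\Psi\|\le C_{\theta,\theta',\sigma}\|\omega^\sigma e^{\phi_0+\theta\omega y}P\Psi\|\tag{6.1}$$
whenever $\Psi\in H^1(\mu)$ has compact support in $\{0<|X|<r_0,\ y\ge0\}$ and $P\Psi\in L^2(\mu)$.

The two exponentials are comparable in the layer $y\lesssim1/\omega$. There, (6.1) gains the full elliptic factor $\omega^2$.

*Proof.* We may modify $a$ outside $B_1$ to make it globally Lipschitz. Then $P$ is the sum of $L$ and the Neumann Bessel operator, which act in different variables. Their cores are $C_c^\infty(\mathbb R^n)$ and the even functions in $C_c^\infty(\mathbb R)$, and the tensor product of these is a core for $P$. After multiplying by a cutoff, we may therefore assume that $\Psi$ is smooth, real, and even in $y$.

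*The weight.* Define
$$\Theta(z)=\int_0^z\arctan s\,ds,\qquad\Xi=\Theta''+(d-1)\Theta'/z.$$
Both functions are smooth and even, and $\Theta''=(1+z^2)^{-1}$. Since $\Xi'=O(z)$ at zero and $\Xi'=O(z^{-2})$ at infinity, we can fix $K\ge1$ with
$$|\Xi'|\le K\,\Theta'\Theta''\qquad(z\ge0).\tag{6.2}$$
Set
$$\beta=\frac{2\theta\omega}{\pi K},\qquad z=\beta y,\qquad\phi=\phi_0+\sigma\log\omega+K\Theta(z),$$
$$e=\frac X{|X|},\qquad b=\frac\omega{|X|},\qquad\ell=-P_0\phi+(2+\alpha)b.$$
Write $\delta=\theta+r_0+o(1)$, where $o(1)\to0$ as $\lambda\to\infty$ with $\theta,\sigma$ fixed. The constants in the $O$-terms below are independent of $\theta$, $\sigma$ and $r_0$. We use repeatedly that $\omega|X|\ge\lambda$.

We have $\nabla z=\beta e_y-(1+\alpha)ze/|X|$, $z/|X|\le\beta$ and $\nabla^2z=O(\beta/|X|)$. Also $\Theta'$ and $z\Theta''$ are bounded, and $K\beta\le\theta\omega$. It follows that
$$\nabla\phi=-\omega e+O(\delta\omega),\qquad\partial_y\phi=K\beta\Theta'+O(by),\tag{6.3}$$
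$$\nabla^2\phi=b\big((2+\alpha)e\otimes e-I\big)+K\beta^2\Theta''\,e_y\otimes e_y+O(\delta b).\tag{6.4}$$
Direct differentiation gives
$$-P_0\Theta(z)=\beta^2\Xi(z)+|X|^{-2}(c_1z\Theta'+c_2z^2\Theta''),$$
with constants $c_1,c_2$ depending only on $\alpha$ and $D$. Moreover $(P-P_0)\phi=O(\omega)$, because $P-P_0$ involves only $x$-derivatives and $|a-I|\lesssim|X|$. Therefore
$$\nabla\ell=K\beta^3\Xi'\,e_y+O(\delta b\omega),\qquad\ell+P\phi=(2+\alpha+O(\delta))\,b.\tag{6.5}$$

*Integration by parts.* Put
$$v=e^\phi\Psi,\quad Y=A\nabla\phi,\quad q=Y\cdot\nabla\phi,\quad\mathcal Sv=-Pv+qv,\quad\mathcal Av=2Y\cdot\nabla v+\ell v.$$
Then $-e^\phi P\Psi=\mathcal Sv-\mathcal Av+(\ell+P\phi)v$. Consequently
$$\mathcal I:=-\tfrac12\int\mathcal Sv\,\mathcal Av\,d\mu\le\tfrac18\|\mathcal Sv-\mathcal Av\|^2\le\|e^\phi P\Psi\|^2+C\|bv\|^2.\tag{6.6}$$
We integrate by parts, using $\operatorname{div}_\mu Y=-P\phi$. There are no boundary terms, since $\partial_yv$ and $\partial_y\phi$ are $O(y)$ and $d>0$. The result is
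$$\begin{aligned}\mathcal I=\int\Big[&\nabla^2\phi(A\nabla v,A\nabla v)+\nabla^2\phi(Y,Y)v^2+\tfrac12(\ell+P\phi)(A\nabla v\cdot\nabla v-qv^2)\\&+\tfrac12v\,A\nabla\ell\cdot\nabla v+O(\omega)(|\nabla v|^2+\omega^2v^2)\Big]d\mu.\end{aligned}$$
The last term collects the first derivatives of $A$. Note that $\omega\le r_0b$.

Insert (6.3)–(6.5), and recall that $Ae_y=e_y$. Up to an error $O(\delta)b(|\nabla v|^2+\omega^2v^2)$, the integrand is the sum of two parts. The radial part is
$$b\Big[(2+\alpha)(e\cdot\nabla v)^2-|\nabla v|^2+(1+\alpha)\omega^2v^2+\big(1+\tfrac\alpha2\big)(|\nabla v|^2-\omega^2v^2)\Big]\ge\tfrac\alpha2b\,(|\nabla v|^2+\omega^2v^2).$$
The boundary-layer part is
$$K\beta^2\Theta''(v_y^2+\phi_y^2v^2)+\tfrac12K\beta^3\Xi'\,vv_y.$$
By (6.3), $\phi_y^2\ge\frac12K^2\beta^2\Theta'^2-Cb^2y^2$. By (6.2),
$$\tfrac12\beta|\Xi'vv_y|\le\Theta''\big(\tfrac12v_y^2+\tfrac18K^2\beta^2\Theta'^2v^2\big).$$
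Since $z^2\Theta''\le1$, the boundary-layer part is at least
$$\tfrac14\beta^2\Theta''(v_y^2+\beta^2\Theta'^2v^2)-Cb^2v^2.$$
Now $b^2\le b\omega^2/\lambda$. So for small $\theta_0,r_0$ and large $\lambda$, the radial part absorbs all errors, including the one in (6.6). We conclude that
$$\int\beta^2\Theta''(v_y^2+\beta^2\Theta'^2v^2)\,d\mu\le4\|e^\phi P\Psi\|^2.\tag{6.7}$$

*Removing the factor $\Theta'^2$.* Expand the identity $\int\operatorname{div}_\mu(y\beta^4\Theta''^2v^2e_y)\,d\mu=0$, using $\operatorname{div}_\mu(ye_y)=d$. For large $\lambda$ we have $\beta|X|\ge1$, so
$$|y\partial_y\log(\beta^4\Theta''^2)|\lesssim\min(1,z^2)\lesssim\Theta'^2.$$
Also $z\Theta''\le\Theta'$. Hence
$$d\int\beta^4\Theta''^2v^2\,d\mu\lesssim\int\Theta''\big(\beta^4\Theta'^2v^2+\beta^3\Theta'|vv_y|\big)d\mu.$$
By (6.7), $\|\beta^2(1+z^2)^{-1}e^\phi\Psi\|\lesssim\|e^\phi P\Psi\|$. Finally, $\Theta'$ increases to $\pi/2$, so
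$$c_{\theta,\theta'}(1+z^2)\,e^{\theta'\omega y}\le e^{K\Theta(z)}\le e^{\theta\omega y}.$$
This proves (6.1). ∎

## 7. Proof of Theorems 1 and 2

Take $\alpha$ from Proposition 5.1, and use the splitting of Section 3 with $\rho=1/\omega$. Let $\zeta$ be a radial cutoff supported in $\mathcal B_{r_0}$ and equal to $1$ on $\mathcal B_{r_0/2}$. Put
$$w_k=\omega^{D/2-2k}\exp\Big(\phi_0+\frac{k\theta_0}{m+1}\,\omega y\Big),\qquad0\le k\le m+1.$$
Proposition 6.1 gives $\|w_k\Psi\|\lesssim\|w_{k+1}P\Psi\|$.

For fixed $\lambda$, (3.6) and Proposition 5.1 show that $R_k$, $\nabla R_k$ and $F_k$ are $O(\exp(-c|X|^{-2\alpha}))$, whereas $w_k=O(\exp(C\lambda|X|^{-\alpha}))$. A cutoff at the origin can therefore be removed, and the estimate applies to $\zeta R_k$. Iterating over $k$ gives
$$\sum_k\|w_k\zeta R_k\|\lesssim\sum_k\|w_{k+1}\zeta F_k\|+e^{C_1\lambda}.\tag{7.1}$$
Here and below, contributions from $|X|\ge r_0/8$ are bounded using (3.6), with $C_1$ independent of $\lambda$.

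Cover $B_{2r_0}\setminus\{0\}$ by balls $B_{\rho_\nu}(x_\nu)$, $\rho_\nu=\rho(x_\nu)$, whose fourfold dilates have bounded overlap. On $\mathcal B_{4\rho_\nu}(x_\nu)$ we have $\omega y\lesssim1$ and $\phi_0=\phi_0(x_\nu)+O(1)$. Thus $w_k\approx\rho_\nu^{2k-D/2}e^{\phi_0(x_\nu)}$ there. Define
$$\Sigma^2=\sum_{|x_\nu|<r_0/4}e^{2\phi_0(x_\nu)}\Phi(x_\nu,\rho_\nu)^2.$$
This is finite by Proposition 5.1.

The half-balls $\mathcal B_{2\rho_\nu}(x_\nu)$ cover the set where $\zeta F_k\ne0$, and they have measure $c\rho_\nu^D$. Each $B_{4\rho_\nu}(x_\nu)$ is covered by boundedly many neighbouring balls of the cover. Hence (3.2) and (7.1) give
$$\sum_k\|w_k\zeta R_k\|\lesssim\Sigma+e^{C_1\lambda},\qquad\Big(\sum_{|x_\nu|<r_0/4}e^{2\phi_0(x_\nu)}Q(x_\nu)^2\Big)^{1/2}\lesssim\Sigma+e^{C_1\lambda}.\tag{7.2}$$

On the other hand, with $B=B_{\rho_\nu}(x_\nu)$, the inequalities (1.1), (3.4) and (3.5) give
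$$\Phi(x_\nu,\rho_\nu)\lesssim\Big[\sum_j\rho_\nu^{2\gamma-j-n/p_j}\|W_j\|_{L^{p_j}(B)}+\|V\|_{L^{n/2\gamma}(B)}+\Lambda\Big(\frac{\rho_\nu}{|x_\nu|}\Big)^\gamma\Big]Q(x_\nu).$$
Since $\rho_\nu\le|x_\nu|/\lambda$, the bracket tends to zero uniformly in $\nu$ as $\lambda\to\infty$. For the critical exponents this uses absolute continuity of the integral. Thus $\Sigma\le o(1)(\Sigma+e^{C_1\lambda})$, and (7.2) yields
$$\Sigma+\sum_k\|w_k\zeta R_k\|\lesssim e^{C_1\lambda}.$$

Choose $r_1<r_0/16$ such that $\phi_0\ge(C_1+1)\lambda$ on $\mathcal B_{2r_1}$, and let $\lambda\to\infty$. The bound on $\Sigma$ forces $f=0$ in $B_{2r_1}$. Hence $R_k=U_k$ in $\mathcal B_{r_1}$ for every $\lambda$. The remaining bound then forces $U_k=0$ in $\mathcal B_{r_1}$.

In $\{y>0\}$, the operator $P$ is elliptic, with locally Lipschitz principal coefficients and locally bounded lower-order coefficients. A solution of $P\Psi=0$ there which vanishes on an open set vanishes identically [AKS, H]. Applying this successively in (3.1) gives $U_m=\dots=U_0=0$ for $y>0$. Therefore $u=0$. ∎

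## 8. Proof of Proposition 3

Let $0<\alpha<1/2$, $\vartheta=\pi\alpha$, $R=|x|^{-\alpha}$ and $\varkappa=e^{-i\pi(n+1+2\gamma)}$. Define
$$u=|x|^{-n-1}\big(\exp(-e^{i\vartheta}R)-\varkappa\exp(-R)\big).$$
Then $u\in H^\infty(\mathbb R^n)$, $u$ is flat at $0$, and $|u|\approx|x|^{-n-1}e^{-R\cos\vartheta}$ near $0$. With $w=\alpha s-n-1$, Mellin inversion gives, for every $c>0$,
$$u=\frac\varkappa{2\pi i}\int_{\operatorname{Re}s=c}\Gamma(s)\big(e^{-i\pi(w-2\gamma)}-1\big)|x|^w\,ds.$$

First choose $c$ so that $-n<\operatorname{Re}w<0$. Away from $0$, applying $(-\Delta)^\gamma$ multiplies the integrand by $|x|^{-2\gamma}/\sigma_{0,\gamma}(w)$. In $\operatorname{Re}w>-n$, the poles of $1/\sigma_{0,\gamma}$ are simple and lie in $2\gamma+2\mathbb N_0$. The factor $e^{-i\pi(w-2\gamma)}-1$ cancels them. By the reflection and Stirling formulas, the product of these two factors is $O(|s|^{2\gamma}e^{\vartheta|\operatorname{Im}s|})$ to the right of the initial line. For small $|x|$ we may therefore move the line to $c=R\cos\vartheta$.

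Fix an integer $k\ge2\gamma+2$. Rotating the ray in Euler's integral by $\pm\vartheta$ gives
$$|s|^k|\Gamma(s)|\le|\Gamma(s+k)|\le\Gamma(c+k)(\cos\vartheta)^{-c-k}e^{-\vartheta|\operatorname{Im}s|}.$$
Consequently
$$|(-\Delta)^\gamma u|\lesssim|x|^{-n-1-2\gamma}\,\Gamma(c+k)\,c^{-c}\lesssim|x|^{-n-1-2\gamma}R^ke^{-R\cos\vartheta}\lesssim|x|^{-2\gamma-k\alpha}|u|.$$
Choosing $\alpha<\varepsilon/k$ completes the proof. ∎
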